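# Stein's method and second-order orderings: normal approximation from a single moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a sum of positively related indicators, the error in Poisson approximation is controlled by two moments. We prove a counterpart for normal approximation. It covers every increasing supermodular function of a class of ferromagnetically dependent indicators, or of self-exciting Poisson counts with convex intensities. The Kolmogorov distance to the normal law is at most a constant times the skewness, and is determined up to a logarithmic factor by one lower moment. This gives a necessary and sufficient condition for asymptotic normality, with no assumption on dimension, degree or range of dependence. We also obtain translated Poisson approximation in total variation from three moments alone, and show that first-order orderings cannot give such results.

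## 1. Introduction

Stein's method is at its simplest when the dependence in a problem has a sign. For a sum of positively or negatively related indicators, the distance to the Poisson law is bounded in terms of the variance and the marginal probabilities; see Barbour *et al.* (1992). Daly, Lefèvre and Utev (2009) explained such bounds by a stochastic ordering and sought to take them beyond the Poisson regime. They gave higher-moment bounds under $s$-convex orderings, which they checked for some explicit distributions, and stated two translated Poisson theorems under first-order orderings.

What is needed is a property of the underlying model that does for normal approximation what positive relation does for Poisson approximation. First-order orderings are not enough: Section 4.1 gives counterexamples to both of those theorems. We show that second-order monotonicity is enough.

Throughout, "increasing" and "decreasing" are meant in the weak sense. Let $\mathcal C$ be the class of increasing functions $F$ on $\{0,1\}^n$ or $(\mathbb Z^+)^n$ such that

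$$F(x+y+z)-F(x+y)\ge F(x+z)-F(x)\qquad(y,z\ge0)$$

whenever the four points lie in the domain. This is supermodularity on the cube, and directional convexity on $(\mathbb Z^+)^n$. We consider $W=F(\eta)$, with $F\in\mathcal C$ arbitrary and $\eta$ given by one of two models.

* **Model G (dependent indicators).** The law of $\eta$ has full support in $\{0,1\}^n$. Each conditional probability $\pi_i=P(\eta_i=1\mid\eta_j,\ j\ne i)$ belongs to $\mathcal C$ and is at most $(1-\theta)/2$, where $0<\theta<1$.
* **Model P (self-exciting counts).** Given $\eta_1,\dots,\eta_{i-1}$, the variable $\eta_i$ is Poisson with mean $\alpha_i(\eta_1,\dots,\eta_{i-1})>0$, where $\alpha_i\in\mathcal C$ and $E\alpha_i<\infty$. Here we put $\theta=1$.

Let $W$ have mean $\lambda$ and variance $\sigma^2\in(0,\infty)$, let $X=(W-\lambda)/\sigma$, and let $Z$ be standard normal. With $x_-=\max(-x,0)$, put

$$\gamma=EX^3,\qquad \delta=EZ_-^3-EX_-^3=\sqrt{2/\pi}-EX_-^3 .$$

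Our main result, Theorem 1, is that the Kolmogorov distance $d=d_K(X,Z)$ satisfies

$$d\le C\theta^{-1}\min(\gamma,\delta),\qquad \delta\le Cd\log^{3/2}(e/d).$$

Here and below, $C$ and $c$ are positive absolute constants. Thus a single moment decides whether $W$ is nearly normal, and nearly determines the error.

The best known results of this type are the fourth moment theorems of Nualart and Peccati (2005) and Nourdin and Peccati (2015), which concern a fixed Wiener chaos. Lachièze-Rey and Peccati (2013) and Eichelsbacher and Thäle (2014) obtained fourth moment bounds for Poisson $U$-statistics of fixed order with non-negative kernels. For counts of subsets of a random set, Barbour *et al.* (1989) gave a Wasserstein bound of third-moment type. Kolmogorov versions are known for a fixed subgraph (Privault and Serafin (2020), Eichelsbacher and Rednoß (2023)) and for dependency graphs, in terms of the maximum degree (Janisch (2026)). The bounds of Chatterjee (2008) and Last *et al.* (2016) apply to general functions of independent inputs, but require estimates of difference operators rather than moments of $W$. The closest precedents for our ordering are infinitely divisible laws, whose zero-biased versions arise by adding an independent increment (see Daly (2025)), and convex functions of Gaussian vectors, through Ehrhard's inequality (see Valettas (2019)).

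Section 2 proves an abstract approximation theorem. Section 3 applies it to the two models and to Poisson processes. Section 4 treats translated Poisson approximation, with an application to $k$-runs.

## 2. An abstract approximation theorem

### 2.1. Monotone couplings

Let $\eta$ be a random element of a countable partially ordered set $\Omega$, with full support. We identify a function $G$ on $\Omega$ with the random variable $G(\eta)$. Assume that $\eta$ is *associated*, meaning that increasing functions have non-negative covariances. Let $X$ be increasing and bounded below, with mean 0 and variance 1.

For comparable $x,y\in\Omega$, let $\nabla G(x,y)$ be the value of $G$ at the larger point minus its value at the smaller. Let $m(x,y)\ge0$ be rates that vanish unless $x<y$ or $y<x$, and write

$$E_m[\phi]=E\sum_y m(\eta,y)\phi(\eta,y).$$

We call $m$ a *monotone coupling* for $X$ if $E_m[1]<\infty$,

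$$E[XG]=E_m[\nabla G]\quad\text{for all bounded }G,\tag{1}$$

and, for each $u\ge0$, both of the following are increasing functions of $\eta$:

$$K(u)=\sum_y m(\eta,y)I(\nabla X>u),\qquad K^-(u)=\sum_{y<\eta}m(\eta,y)I(\nabla X>u).$$

Identity (1) makes $m$ a Stein coupling in the sense of Chen and Röllin (2010). The second-order assumption is that its jumps increase with the configuration.

By monotone convergence, (1) extends to increasing $G$ that are bounded below and satisfy $E|XG|<\infty$. By dominated convergence, it then extends to Lipschitz functions of $X$. Define

$$\Gamma=\int_0^\infty K(u)\,du,\quad \Gamma^-=\int_0^\infty K^-(u)\,du,\quad \bar\Gamma=\Gamma+\Gamma^-,\quad \Theta=\int_0^\infty K(u)\min(u,1)\,du .$$

These are increasing, and $G=X$ in (1) gives $E\Gamma=1$. Finally, put

$$\rho(w)=(1+w^2)^{-1/2},\qquad \psi(w)=w\rho(w),\qquad \varepsilon=E\Theta+\operatorname{Cov}(\bar\Gamma,\psi(X))>0 .$$

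Note that $\psi'=\rho^3$. Let $J$ be independent of everything else, with density proportional to $x^{-4}\sin^4(x/4)$. Its characteristic function vanishes outside $[-1,1]$, and $E|J|<\infty$.

**Proposition 1.** *If $X$ has a monotone coupling, then*

$$d_{TV}(X+32\varepsilon J,\;Z+32\varepsilon J)\le C\varepsilon\qquad\text{and}\qquad d_K(X,Z)\le C\varepsilon .\tag{2}$$

The proof adapts the perturbation method of Barbour and Xia (1999) and Barbour *et al.* (2007). We solve a perturbed Stein equation separately for each configuration, and use monotonicity to control how the solution varies with the configuration.

### 2.2. Preliminaries and a concentration lemma

Write $G\ll U$ if $|\nabla G|\le\nabla U$ for all comparable pairs. As in Newman (1980), whenever the covariances exist,

$$G\ll U,\ G'\ll U'\quad\Longrightarrow\quad|\operatorname{Cov}(G,G')|\le\operatorname{Cov}(U,U').\tag{3}$$

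To see this, add $\operatorname{Cov}(U+G,U'-G')\ge0$ and $\operatorname{Cov}(U-G,U'+G')\ge0$, and then change the sign of $G$. In particular, $\operatorname{Cov}(G,g(X))=O(\varepsilon)$ if $G\ll C\bar\Gamma$ and $|g'|\le C\rho^3$.

Let $H(x)=\int_0^{|x|}\min(u,1)\,du$, so that $E\Theta=E_m[H(\nabla X)]$. If $V$ and $U-V$ are increasing and integrable, then

$$EH(V-EV)\le EH(U-EU),\tag{4}$$

because $H$ is convex and $\operatorname{Cov}(H'(V-EV),U-V)\ge0$.

Write $Nh=Eh(Z)$ and $\|\cdot\|$ for the supremum norm. The Stein equation $wf-f'=h-Nh$ is solved by

$$Sh(w)=\int_0^1Eh'\big(tw+\sqrt{1-t^2}Z\big)\,dt,\qquad (Sh)''(w)=\int_0^1t^2Eh'''\big(tw+\sqrt{1-t^2}Z\big)\,dt,\tag{5}$$

the second formula holding when $h''$ is Lipschitz. Put $S'h=(Sh)'$. For bounded Lipschitz $h$, the standard integral formula for the bounded solution and Mills' inequality give

$$|Sh|\le C\|h\|\rho,\qquad\|S'h\|\le4\|h\|;\tag{6}$$

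see Chen *et al.* (2011, Chapter 2).

Define the random operator

$$\mathcal Kg(w)=\int_0^\infty\big\{[K(u)-K^-(u)]g(w+u)+K^-(u)g(w-u)\big\}\,du .$$

It satisfies $|\mathcal Kg-\Gamma g|\le2\Theta\max(\|g\|,\|g'\|)$. Let $f_x$, $x\in\Omega$, be smooth functions with $f_x$ and $f_x'$ uniformly bounded. Applying (1) to $G(x)=f_x(X(x))$ gives

$$E[Xf_\eta(X)]=E[\mathcal Kf_\eta'(X)]+E_m\big[(\nabla f)(X(y))\big],\tag{7}$$

where $\nabla f$ is $f_y-f_\eta$ if $y>\eta$, and $f_\eta-f_y$ otherwise. For a fixed bounded $f$ with $\|f'\|\le C$ and $|f''|\le C\rho^3$, it follows that

$$E[Xf(X)-f'(X)]=\operatorname{Cov}(\Gamma,f'(X))+O(E\Theta)=O(\varepsilon).\tag{8}$$

**Lemma 1.** *We have $EH(\Gamma-1)\le C\varepsilon$. Moreover, if $U$ is increasing, $|U|\le5$ and $U\ll\bar\Gamma$, then*

$$\mathcal R(U)+\operatorname{Cov}(U,\Gamma)\le C\varepsilon,\qquad\text{where }\mathcal R(U)=E_m[\nabla U\cdot\rho(X(y))].$$

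*Proof.* Fix a smooth, non-zero $\rho_1\ge0$ with compact support in $(0,\infty)$. Put $f=\rho+\rho_1$ and $h_0=wf-f'$. Then $c_0=Nf'=E[Z\rho_1(Z)]>0$, and

$$|f''|+|h_0'|\le C\rho^3,\qquad|f^{(4)}|\le C\rho^5 .$$

Since $\rho(a+b)\le C\rho(a)/\rho(b)$, formula (5) gives

$$|(S(f'))''(w)|\le C\int_0^1t^2\rho^5(tw)\,dt\le C\rho^3(w).$$

Applying (8) to $f$ and to $S(f')$, we obtain $Eh_0(X)=O(\varepsilon)$ and $Ef'(X)=c_0+O(\varepsilon)$.

Now take $f_x=U(x)f$ in (7). Since $f\ge\rho$ and $\nabla U\ge0$,

$$\mathcal R(U)+E[U(\Gamma-1)f'(X)]\le E[Uh_0(X)]+CE\Theta\le C\varepsilon,\tag{9}$$

where the last step uses (3).

First apply (9) to $U_0=\min(\Gamma,3)-1$. The variable $V=U_0(\Gamma-1)$ satisfies $V\ge H(\Gamma-1)$, $EV\le4$ and $V\ll4\Gamma$. By (3), $E[Vf'(X)]=c_0EV+O(\varepsilon)$. Hence $EV\le C\varepsilon$, which proves the first claim.

For general $U$, we have $|U(\Gamma-1)-UU_0|\le5V$ and $UU_0\ll7\bar\Gamma$. Therefore

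$$E[U(\Gamma-1)f'(X)]=c_0\operatorname{Cov}(U,\Gamma)+O(\varepsilon).$$

Insert this in (9), noting that both $\mathcal R(U)$ and $\operatorname{Cov}(U,\Gamma)$ are non-negative. ∎

### 2.3. Proof of Proposition 1

We may assume $\varepsilon\le1/64$. Put $\tau=1/(32\varepsilon)\ge2$. Let $\mathcal B$ be the Banach space, under the supremum norm, of bounded continuous functions whose distributional Fourier transform is supported in $[-\tau,\tau]$. Bernstein's inequality states that $\|g'\|\le\tau\|g\|$ on $\mathcal B$. The operator $\mathcal K$ preserves $\mathcal B$, and so do $S$ and $S'$, by (5). We shall show that

$$|Eh(X)-Nh|\le C\varepsilon\qquad(h\in\mathcal B,\ \|h\|\le1).\tag{10}$$

*Step 1: $\mathcal K$ is usually close to the identity.* In the operator norm on $\mathcal B$,

$$\|\mathcal K-I\|\le M:=|\Gamma-1|+T,\qquad T=\int_0^\infty K(u)\min(\tau u,2)\,du .$$

We have $ET\le\tau E\Theta\le1/32$. Both $T$ and $2\Gamma-T$ are increasing, so (4) and Lemma 1 give $EH(T-ET)\le C\varepsilon$. On $\{M>1/16\}$, the variable $|\Gamma-1|+|T-ET|$ exceeds $1/32$ and is at least $M/2$. Consequently

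$$E[M\,I(M>1/16)]\le C\varepsilon .\tag{11}$$

*Step 2: a random Stein equation.* Let $\chi$ equal 1 on $[0,1/16]$, equal 0 on $[1/8,\infty)$, and be linear in between. Put $A=\chi(M)(\mathcal K-I)$. Then $\|AS'\|\le1/2$, so we may define

$$h_\eta=(I-AS')^{-1}h,\qquad f_\eta=Sh_\eta .$$

We have $\|h_\eta\|\le2$, $\|f_\eta'\|\le8$ and $h_\eta=h+Af_\eta'$. The Stein equation for $h_\eta$ becomes

$$wf_\eta-\mathcal Kf_\eta'=h-Nh_\eta-(1-\chi(M))(\mathcal K-I)f_\eta'.\tag{12}$$

Consider two states $x<y$. Since $K(u)$ and $K^-(u)$ are increasing,

$$\|\mathcal K_y-\mathcal K_x\|\le\nabla\Gamma+2\nabla\Gamma^-,\qquad|\nabla M|\le3\nabla\Gamma .$$

It follows that $\|A_y-A_x\|\le C\min(\nabla\bar\Gamma,1)$. If $\bar\Gamma(x)\ge4$, then $\Gamma(y)\ge\Gamma(x)\ge2$ and $A_x=A_y=0$. Thus in all cases $\|A_y-A_x\|\le C\nabla U$, where $U=\min(\bar\Gamma,5)$. The resolvent identity and (6) give

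$$|f_y(w)-f_x(w)|\le C\rho(w)\nabla U .$$

The last term of (7) is therefore at most $C\mathcal R(U)\le C\varepsilon$ in absolute value. Evaluating (12) at $X$ and using (11), we conclude that

$$Eh(X)=E[Nh_\eta]+O(\varepsilon).\tag{13}$$

*Step 3: the Gaussian term.* Let $k(w)$ be either $1$ or $(w^2-1)/2$, and let $\varphi$ be the normal density. Translation by $u$ changes $k\varphi$ by at most $C\min(|u|,1)$ in $L^1$. Hence

$$E_Z[k(Z)Ag(Z)]=\chi(M)(\Gamma-1)E[k(Z)g(Z)]+O(\Theta\|g\|).\tag{14}$$

Taking $k=1$ and $g=f_\eta'$ gives

$$Nh_\eta-Nh=\chi(M)(\Gamma-1)NS'h_\eta+O(\Theta).$$

Gaussian integration by parts shows that $NS'g=\frac12E[(Z^2-1)g(Z)]$. So (14), with the other choice of $k$, gives $NS'h_\eta=NS'h+O(|\Gamma-1|+\Theta)$. Since $|\Gamma-1|\le1/8$ wherever $\chi(M)>0$,

$$Nh_\eta-Nh=\chi(M)(\Gamma-1)NS'h+O\big(H(\Gamma-1)+\Theta\big).$$

Finally, $E[\chi(M)(\Gamma-1)]=-E[(1-\chi(M))(\Gamma-1)]=O(\varepsilon)$ by (11). Together with Lemma 1 and (13), this proves (10).

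*Step 4: smoothing.* For a Borel set $B$, the function $w\mapsto P(w+J/\tau\in B)$ lies in $\mathcal B$. This gives the first bound in (2).

For the second, let $D(x)=P(X\le x)-P(Z\le x)$ and $d=\|D\|$. Choose $r$ with $P(|J|>r)\le1/4$. We may assume $d>2r/\tau$. If $D(x)$ is arbitrarily close to $d$, then $D$ is at least $d-2r/\tau-o(1)$ on $[x,x+2r/\tau]$. Hence

$$C\varepsilon\ge ED\big(x+(r-J)/\tau\big)\ge\tfrac34(d-2r/\tau)-\tfrac14d-o(1).$$

The case where $D(x)$ approaches $-d$ is symmetric. In either case $d\le C\varepsilon$. ∎

## 3. Normal approximation for dependent indicators and counts

### 3.1. Main results

We return to the setting of the Introduction. The proofs follow the examples, in Sections 3.3 and 3.4.

**Theorem 1.** *In Model G or Model P, let $W=F(\eta)$ with $F\in\mathcal C$, and let $d=d_K(X,Z)$. Then $\gamma>0$, $\delta>0$, and*

$$d\le C\theta^{-1}\min(\gamma,\delta),\qquad\delta\le Cd\log^{3/2}(e/d).\tag{15}$$

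*Along any sequence of such models with $\theta$ bounded away from 0, $X$ converges in law to $Z$ if and only if $EX_-^3\to\sqrt{2/\pi}$. If $|X|^3$ is uniformly integrable, this is equivalent to $\gamma\to0$.*

We allow $\gamma=+\infty$. The bound by $\delta$ needs only a finite variance. The next result displays the underlying ordering.

**Proposition 2.** *In both models, $P(X\le-x)\le e^{-x^2/2}$ for $x\ge0$. In Model P,*

$$E[Xf(X)]\ge Ef'(X)\quad\text{for all convex }f\text{ with bounded continuous derivative},\tag{16}$$

*and $E(X-z)_+^2\ge E(Z-z)_+^2$ for all real $z$.*

Inequality (16) says that the zero-biased version of $X$ (Goldstein and Reinert (1997)) is stochastically larger than $X$. The last inequality says that $X$ dominates $Z$ in the 3-convex order. The tail bound is a relative of the inequalities of Janson (1990) and Bachmann and Peccati (2016), which also use association; here it holds with the exact variance.

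**Corollary 1.** *Let $\Pi$ be a Poisson process with $\sigma$-finite intensity. Let $W=F(\Pi)$ have finite positive variance, and suppose that the first and second add-one-point differences of $F$ are non-negative. Then (15) holds with $\theta=1$.*

### 3.2. Examples

**Example 1.** Independent indicators with success probabilities at most $(1-\theta)/2$ satisfy Model G. We may take

$$W=\sum_Aw_A\prod_{i\in A}\eta_i,\qquad w_A\ge0,$$

with sets $A$ of any sizes, or any increasing convex function of such a sum. We may also take the nullity of the random set in a matroid, such as the cycle rank of a random subgraph. The symmetric binomial law has $\gamma=0$, so the threshold $1/2$ cannot be included.

**Example 2.** Let $P(\eta=x)$ be proportional to $\exp\big(\sum_A\beta_A\prod_{i\in A}x_i\big)$, where $\beta_A\ge0$ for $|A|\ge2$. Suppose that, for every $i$,

$$\sum_{A\ni i}\beta_A\le\log\frac{1-\theta}{1+\theta}.$$

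The logistic function is increasing and convex on the negative half-line, so Model G applies, whatever the hypergraph of interactions.

Take $W=\sum_i\eta_i$, and add $t\le0$ to each $\beta_{\{i\}}$. Then $d\sigma^2/dt=\sigma^3\gamma$, that is, $\gamma=-2\,d(1/\sigma)/dt$. Theorem 1 gives

$$\int_{t_0}^0d_K(X_t,Z)\,dt\le\frac{C}{\theta\,\sigma(t_0)}\qquad(t_0<0).$$

This is the classical Berry–Esseen rate, on average over the field, obtained without any estimate of correlations.

**Example 3.** Model P includes $\alpha_i=\phi\big(c_i+\sum_{j<i}c_{ij}\eta_j\big)$, with $c_{ij}\ge0$ and $\phi$ positive, increasing and convex, provided the means are finite. This covers Poisson branching with immigration and discrete-time Hawkes processes. No stationarity or subcriticality is needed.

Normality can fail even in subcritical cases. Take $\alpha_1=\nu$ and $\alpha_2=1+\frac12(\eta_1-\nu)_+$. As $\nu\to\infty$, the variable $(\eta_1+\eta_2-\nu)/\sqrt\nu$ tends in law to $Z+\frac12Z_+$.

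**Example 4.** For a Poisson variable with large mean, $d$ has the order of $\gamma$, so the first bound in (15) is sharp. Some logarithmic factor is needed in the second. Let $\eta_1$ be Poisson with mean $\nu$, and let $W=\max(\eta_1,\nu-z\sqrt\nu)$. As $\nu\to\infty$, $X$ tends to the standardized version of $\max(Z,-z)$. With $p=P(Z>z)$ and $z$ large, the limit has $d\asymp p$ and $\delta\sim3zp$. The exponent $3/2$ therefore cannot be lowered below $1/2$. We do not know its best value.

### 3.3. Construction of the couplings

**Lemma 2.** *In either model, $\eta$ is associated and $X$ has a monotone coupling with the following properties.*

*(a) If $f''$ is non-negative and decreasing, and $f'$ is bounded on $[\inf X,\infty)$, then*

$$E[Xf(X)-f'(X)]\ge\operatorname{Cov}(\Gamma,f'(X))+\tfrac\theta2E[\Theta f''(X+1)].$$

*(b) $\gamma\ge2\operatorname{Cov}(\Gamma,X)+\theta E_m[(\nabla X)^2]$.*

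*(c) If $G$ is increasing and the covariances exist, then*

$$\operatorname{Cov}(\Gamma^-,G)\le\theta^{-1}\operatorname{Cov}(\Gamma,G)+\tfrac14E_m[\nabla X\,\nabla G].$$

*(d) For each $a>0$,*

$$E_m[I(\nabla X=a,\ y>\eta)]-E_m[I(\nabla X=a,\ y<\eta)]\ge\theta E_m[I(\nabla X=a)].$$

*In Model P the coupling has only upward jumps, so that $K^-=0$.*

*Proof.* We use a composition rule, familiar from Meester and Shanthikumar (1993). Suppose that $\Psi(x,t)$ is increasing, with increasing increments, jointly in $(x,t)$. If $\alpha\in\mathcal C$, then $\Psi(x,\alpha(x))\in\mathcal C$. Indeed, write $t=\alpha(x)$, $t+r=\alpha(x+y)$ and $t+r'=\alpha(x+z)$. Then $\alpha(x+y+z)\ge t+r+r'$, and we apply the hypothesis at $(x,t)$ with increments $(y,r)$ and $(z,r')$.

*Model G.* Since the $\pi_i$ are increasing, the lattice condition of Fortuin *et al.* (1971) holds, and $\eta$ is associated.

We use Glauber dynamics, as in Reinert and Ross (2019). Let $D_i$ be the difference in coordinate $i$, let $Q_iG=E[G\mid\eta_j,\ j\ne i]$, and put $\mathcal L=\sum_i(Q_i-I)$. Apply the composition rule with

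$$\Psi(x,t)=(1-t)G|_{x_i=0}+tG|_{x_i=1}.$$

It shows that $Q_i$ preserves $\mathcal C$. Hence so does $e^{t\mathcal L}=e^{-nt}\exp(t\sum_iQ_i)$, and

$$\phi=\int_0^\infty e^{t\mathcal L}X\,dt\in\mathcal C,\qquad-\mathcal L\phi=X.$$

Put $a_i=D_iX$, $b_i=D_i\phi$ and $v_i=\pi_i(1-\pi_i)$. These are non-negative and increasing, and do not depend on $\eta_i$. Moreover

$$E[XG]=-E[G\mathcal L\phi]=\sum_iE[v_ib_iD_iG].$$

This is (1), with rate $v_ib_i$ for flipping coordinate $i$. The coupling is monotone, because

$$K(u)=\sum_iv_ib_iI(a_i>u),\qquad K^-(u)=\sum_i\eta_iv_ib_iI(a_i>u).$$

Let $X_i=X-\eta_ia_i$. Averaging over $\eta_i$ in $E[\Gamma f'(X)]$ gives

$$E[Xf(X)-f'(X)]=\operatorname{Cov}(\Gamma,f'(X))+\sum_iE\Big[v_ib_i\int_0^{a_i}\big((1-\pi_i)a_i-u\big)f''(X_i+u)\,du\Big].$$

Taking $f(w)=w^2$ proves (b). If $f''$ is decreasing, then $\int_0^{a_i}(a_i/2-u)f''(X_i+u)\,du\ge0$. If also $f''\ge0$, the integral in the display is therefore at least

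$$(\tfrac12-\pi_i)a_i\int_0^{a_i}f''(X_i+u)\,du\ge\tfrac\theta2H(a_i)f''(X+1).$$

This proves (a).

For (c), put $e_i=v_ib_ia_i$, so that $\Gamma^-=\sum_i\eta_ie_i$. Then

$$\operatorname{Cov}(\Gamma^-,G)=\operatorname{Cov}\Big(\sum_i\pi_ie_i,\,G\Big)+\sum_iE[v_ie_iD_iG].$$

The function $p(1-p)(\theta^{-1}-p)$ is non-negative and increasing on $[0,(1-\theta)/2]$. Hence $\theta^{-1}\Gamma-\sum_i\pi_ie_i$ is increasing. Association and $v_i\le1/4$ give (c).

The left side of (d) equals $\sum_iE[v_ib_i(1-2\pi_i)I(a_i=a)]$, so (d) holds too.

*Model P.* The vector $\eta$ can be generated as an increasing function of independent uniform variables, so it is associated. Put $X^{(i)}=E[X\mid\eta_1,\dots,\eta_i]$. Backward induction shows that $X^{(i)}\in\mathcal C$: apply the composition rule with $\Psi(x,t)=EX^{(i)}(x,\mathrm{Po}(t))$. This is finite at all the points needed, since every state has positive probability.

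For $Y\sim\mathrm{Po}(\alpha)$, bounded $G$, and increasing square-integrable $g$, we have

$$\operatorname{Cov}(g(Y),G(Y))=\alpha E[b(Y)\Delta G(Y)],\qquad b(j)=\int_0^1E\Delta g\big(\mathrm{Bin}(j,t)+\mathrm{Po}((1-t)\alpha)\big)\,dt,$$

where $\Delta$ is the forward difference and the two summands are independent. For bounded $g$, this is Theorem 8.1 of Last (2016). The general case follows by truncation, since $\alpha Eb(Y)=\operatorname{Cov}(g(Y),Y)<\infty$.

Apply this conditionally on $\eta_1,\dots,\eta_{i-1}$, with $g=X^{(i)}$ and $\alpha=\alpha_i$. The resulting function $b_i(\eta_1,\dots,\eta_i)$ is non-negative and increasing, and $E[\alpha_ib_i]\le(E\alpha_i)^{1/2}$.

Given $\eta=x$, define a random vector $\zeta=\zeta^i(x)$ as follows. Put $\zeta_j=0$ for $j<i$ and $\zeta_i=1$. Successively for $j>i$, let $\zeta_j$ be Poisson with mean $\alpha_j(x+\zeta)-\alpha_j(x)$. Given $\eta_1,\dots,\eta_i$, the vector $\eta+\zeta$ has the law of the process continued from $(\eta_1,\dots,\eta_{i-1},\eta_i+1)$. Summing the conditional covariances over $i$ therefore gives

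$$E[XG]=\sum_iE\big[\alpha_ib_i\{G(\eta+\zeta^i)-G(\eta)\}\big].$$

This is (1), with upward jumps only.

The difference $\alpha_j(x+\zeta)-\alpha_j(x)$ increases in both $x$ and $\zeta$. By induction on $j$, the vector $\zeta^i(x)$ is stochastically increasing in $x$. As $X(x+\zeta)-X(x)$ also increases in both arguments, the function

$$K(u)=\sum_i\alpha_ib_i\,P\big(X(\eta+\zeta^i)-X(\eta)>u\mid\eta\big)$$

is increasing. Properties (c) and (d) are now trivial. Property (a) follows from

$$E[Xf(X)-f'(X)]=\operatorname{Cov}(\Gamma,f'(X))+E\int_0^\infty K(u)[f'(X+u)-f'(X)]\,du .\tag{17}$$

Taking $G=(X-\inf X)^2$ in (1), by monotone convergence, gives (b) with equality. ∎

### 3.4. Proofs of the main results

*Proof of Theorem 1.* We have $\nabla X\,\nabla\psi(X)\le4H(\nabla X)$. Hence (c), with $G=\psi(X)$, gives

$$\varepsilon\le2E\Theta+2\theta^{-1}\operatorname{Cov}(\Gamma,\psi(X)).\tag{18}$$

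By (b) and (3), $\operatorname{Cov}(\Gamma,\psi(X))\le\gamma/2$ and $E\Theta\le\gamma/(2\theta)$. So $\varepsilon\le2\gamma/\theta$.

Next take $h(w)=-w_-^3$ and $f=Sh$. Then $E[Xf(X)-f'(X)]=\delta$ and, by (5),

$$f''(w)=6\int_0^1t^2P\big(tw+\sqrt{1-t^2}Z<0\big)\,dt .$$

This function is decreasing. Restricting the integral to $t\le\rho(w)/2$ shows that $f''\ge c\rho^3$. Also $f'$ is increasing and negative, so (a) applies. With $\chi_0(w)=\min(1,(3-w)_+)$, we obtain

$$\delta\ge c\operatorname{Cov}(\Gamma,\psi(X))+c\theta E[\Theta\chi_0(X)].$$

Chebyshev's inequality gives $E\chi_0(X)\ge3/4$. Since $\Theta\ll\Gamma$ and $|\chi_0'|\le C\rho^3$, (3) gives

$$E[\Theta\chi_0(X)]\ge\tfrac34E\Theta-C\operatorname{Cov}(\Gamma,\psi(X)).$$

Hence $\operatorname{Cov}(\Gamma,\psi(X))\le C\delta$ and $E\Theta\le C\delta/\theta$. By (18),

$$0<\varepsilon\le C\theta^{-1}\min(\gamma,\delta).\tag{19}$$

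Proposition 1 now gives the first bound in (15).

For the second bound, let $r>0$. Then

$$\delta=\int_0^\infty3x^2[P(Z\le-x)-P(X\le-x)]\,dx\le dr^3+\int_r^\infty3x^2P(Z\le-x)\,dx .$$

Take $r=2\sqrt{\log(e/d)}$. The statements about sequences follow from (15). ∎

*Proof of Proposition 2.* Apply (a) to $f(w)=e^{-tw}$, $t>0$. Its right side is non-negative, so $\frac{d}{dt}\log Ee^{-tX}\le t$. Markov's inequality gives the tail bound.

For convex $f$, both terms on the right of (17) are non-negative, which proves (16). For $h(w)=(w-z)_+^2$, formula (5) shows that $S'h$ is bounded, continuous and increasing. Applying (16) to $Sh$ gives the last claim. ∎

*Proof of Corollary 1.* Condition $W$ on the counts of $\Pi$ in finitely many disjoint sets of finite positive measure. Given the counts, the points in each set are independent and identically distributed. The conditional expectation is therefore a function in $\mathcal C$ of independent Poisson variables, and Theorem 1 applies to it.

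By martingale convergence, a sequence of these conditional expectations tends to $W$ in $L^2$, and also in $L^3$ if $W\in L^3$. Their Kolmogorov distances converge to $d$. Fatou's lemma shows that $EX_-^3<\infty$ and that the upper limit of their values of $\delta$ is at most $\delta$. This proves the first bound in (15). The proof of the second used nothing about the model. ∎

## 4. Translated Poisson approximation

In this section $W$ is integer-valued. As usual, $\mathrm{TP}(\lambda,\sigma^2)$ denotes the integer translate of a Poisson law that has mean $\lambda$ and variance in $[\sigma^2,\sigma^2+1)$.

### 4.1. First-order orderings are not sufficient

We refer to the two theorems in Section 5.1 of the December 2009 version of Daly *et al.* (2009). They concern a sum $W$ of indicators $\eta_i$ and, in particular, assert the following.

* If the $\eta_i$ are negatively related and $(W\mid\eta_i=0)\preceq_{st}(W\mid\eta_i=1)$ for all $i$, then $d_{TV}(W,\mathrm{TP}(\lambda,\sigma^2))\le\sigma^{-1}+2\sigma^{-2}$. This is their case $l=0$, $q=1$.
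* If they are positively related and $(W-1\mid\eta_i=1)\preceq_{st}(W+1\mid\eta_i=0)$ for all $i$, then the same holds with an extra term at most $2\lambda\sigma^{-2}d_{TV}(W^s,W^s+1)$, where $W^s$ is size-biased. This is their case $l=1$, $q=0$.

Both statements fail. Let $P(\eta=x)$ be proportional to $w_{|x|}$, where $|x|=\sum_ix_i$. Let $Y_j$ have the law of $(W-\eta_1\mid\eta_1=j)$, so that $P(Y_j=s)$ is proportional to $\binom{n-1}{s}w_{s+j}$. Given their sum, the other indicators are uniformly arranged. Thus $Y_1\preceq_{st}Y_0$ implies negative relation, and $Y_0\preceq_{st}Y_1$ implies positive relation.

First take $w_s=I(|s-n/2|\le n^{1/4})$. Comparing likelihood ratios gives $Y_1\preceq_{st}Y_0\preceq_{st}Y_1+1$, so the first hypothesis holds. Also $\sigma\to\infty$. Yet the limit law of $X$ is uniform.

Next take $w_s=\cosh((s-n/2)/\sqrt n)$. Log-convexity gives $Y_0\preceq_{st}Y_1$. The likelihood ratio of $Y_1$ to $Y_0+1$ is proportional to

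$$\frac{n-s}{s}\cdot\frac{w_{s+1}}{w_{s-1}},$$

whose logarithmic derivative is at most $-4/n+2/n<0$. So $Y_1\preceq_{st}Y_0+1$, and the second hypothesis holds. Here $\sigma^2\asymp n$, and $W^s-1$ is a mixture of two binomial laws with success probabilities near $1/2$. The asserted bound is therefore $O(n^{-1/2})$. Yet $(W-n/2)/\sqrt n$ has a non-normal limit, with density proportional to $e^{-2x^2}\cosh x$.

### 4.2. Main results

Under second-order monotonicity, we have the following replacements.

**Theorem 2.** *In Model G or Model P, let $W=F(\eta)$ be integer-valued, with $F\in\mathcal C$. Then*

$$d_{TV}(W,\mathrm{TP}(\lambda,\sigma^2))\le C\theta^{-1}\min(\gamma,\delta)\,\big(1+\sigma\,d_{TV}(W,W+1)\big).$$

Smoothness terms such as $d_{TV}(W,W+1)$ usually need a separate argument; see Röllin and Ross (2015). The next theorem removes this term. For the coupling of Lemma 2, let

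$$\omega=E_m[\nabla X\,I(\nabla W=1)].$$

Since $E_m[\nabla X]=1$, this is the share of the variance carried by unit jumps.

**Theorem 3.** *In the setting of Theorem 2, suppose that $E(W-\lambda)^3\le B\theta\sigma^2$ and $\omega\ge\omega_0>0$. Then*

$$d_{TV}(W,\mathrm{TP}(\lambda,\sigma^2))\le C_*/\sigma,$$

*where $C_*$ depends only on $B$, $\theta$ and $\omega_0$. If $B<2$, the condition on $\omega$ holds automatically, with $\omega_0=2-B$.*

For $B<2$, the hypothesis involves only the first three moments of $W$. The threshold 2 is sharp: consider twice a Poisson variable, or twice a $\mathrm{Bin}(n,(1-\theta)/2)$ variable.

**Example 5.** Let $W$ count the $k$-runs in $n$ independent trials on a circle. Suppose that $k\ge2$, $n\ge3k$, and the success probability is $p\le(1-\theta)/2$. Then $\lambda=np^k$ and $\lambda/2\le\sigma^2\le3\lambda$.

The joint cumulant of three windows vanishes unless they form a connected family under overlap. In that case their union is an interval of length $k+j$, and by association the cumulant is at most $p^{k+j}$. Therefore

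$$E(W-\lambda)^3\le6\lambda\sum_{j\ge0}(j+1)p^j\le24\lambda .$$

Suppose that setting $\eta_i=1$ creates a maximal run of length exactly $k$. This has probability $kp^{k-1}(1-p)^2$. On this event, $D_iW=1$ and $b_i\ge\sigma^{-1}\int_0^\infty e^{-kt}\,dt=1/(k\sigma)$. It follows that $\omega\ge\lambda(1-p)^3/\sigma^2\ge1/24$. Theorem 3 gives

$$d_{TV}(W,\mathrm{TP}(\lambda,\sigma^2))\le\frac{C(\theta)}{\sqrt{np^k}},$$

with a constant that does not depend on $k$ or $p$.

### 4.3. Proof of Theorems 2 and 3

*Proof of Theorem 2.* By Chebyshev's inequality, $W$ has an atom of mass at least $c/(1+\sigma)$. Proposition 1 then gives $\varepsilon\ge c/(1+\sigma)$. In view of (19), we may assume that $\sigma\ge1$, and then $\sigma^{-1}\le C\varepsilon$.

Let $Y$ be independent and uniform on $[-1/2,1/2]$. Put $J'=32\varepsilon\sigma J$ and $d_1=d_{TV}(W,W+1)$. A shift by $x$ moves the law of $W+Y$ by at most $|x|d_1$ in total variation. It moves the law of $\sigma Z$ by at most $|x|/\sigma$. Compare successively

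$$W+Y,\qquad W+Y+J',\qquad\lambda+\sigma Z+Y+J',\qquad\lambda+\sigma Z,$$

using (2) for the middle pair. We obtain

$$d_{TV}(W+Y,\ \lambda+\sigma Z)\le C\varepsilon(1+\sigma d_1).\tag{20}$$

A Poisson variable with mean $\nu\ge1$ satisfies Model P, with $\gamma=\nu^{-1/2}$ and $d_1\le C\nu^{-1/2}$. Let $W'\sim\mathrm{TP}(\lambda,\sigma^2)$, and apply (20) to it. Changing a normal variance from $\sigma^2$ by at most 1 costs $O(\sigma^{-2})$, so

$$d_{TV}(W'+Y,\ \lambda+\sigma Z)\le C/\sigma .$$

Since $d_{TV}(W,W')=d_{TV}(W+Y,W'+Y)$, the result follows from (19) and (20). ∎

*Proof of Theorem 3.* We have $\gamma\le B\theta/\sigma$. By Theorem 2, it is enough to show that $d_1\le C_*/\sigma$ when $\sigma\ge1$.

*Step 1: concentration.* Lemma 2(b), Lemma 2(c) with $G=X$, and (19) give

$$\varepsilon+\operatorname{Cov}(\bar\Gamma,X)+E_m[(\nabla X)^2]\le C_*/\sigma .\tag{21}$$

Let $U=H'(\bar\Gamma-E\bar\Gamma)$. This is increasing, with $|U|\le1$ and $U\ll\bar\Gamma$. We have $\nabla X\,\nabla U\le\nabla U+2(\nabla X)^2$, and $E_m[\nabla U]=\operatorname{Cov}(U,X)\le\operatorname{Cov}(\bar\Gamma,X)$. Lemma 1 and Lemma 2(c) therefore give

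$$EH(\bar\Gamma-E\bar\Gamma)\le\operatorname{Cov}(U,\Gamma)+\operatorname{Cov}(U,\Gamma^-)\le C_*/\sigma .\tag{22}$$

*Step 2: the mean kernel is invertible.* For $j\ge0$, put

$$k_j=\sigma^{-1}(K-K^-)(j/\sigma),\qquad k_{-j-1}=\sigma^{-1}K^-(j/\sigma).$$

Then $k$ is a random element of $\ell^1(\mathbb Z)$, with $\sum_jk_j=\Gamma$ and $\|\nabla k\|_1\le2\nabla\bar\Gamma$. For uniformly bounded functions $g_x$ on $\mathbb Z$, (1) gives

$$E[Xg_\eta(W)]=\sigma E\sum_jk_j\Delta g_\eta(W+j)+E_m\big[(\nabla g)(W(y))\big].\tag{23}$$

For $l\ge1$, put $\mu_l^+=\sigma^{-1}E_m[I(\nabla W=l,\ y>\eta)]$. Define $\mu_l^-$ similarly with $y<\eta$, and let $\mu_l=\mu_l^++\mu_l^-$. Then $\mu_1=\omega$ and $\sum_ll\mu_l=1$. By Lemma 2(b), $\sum_ll^2\mu_l\le B$. Hence

$$\omega\ge\sum_ll(2-l)\mu_l\ge2-B,$$

which proves the last assertion of the theorem.

The probability sequence $\bar k=Ek$ satisfies $\sum_j|j|\bar k_j\le B$. By Lemma 2(d),

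$$\operatorname{Re}\Big[(1-e^{it})\sum_j\bar k_je^{ijt}\Big]=\sum_l(\mu_l^+-\mu_l^-)(1-\cos lt)\ge\theta\omega_0(1-\cos t).$$

The probability sequences satisfying these two inequalities form a compact subset of $\ell^1(\mathbb Z)$. Their Fourier series do not vanish, so by Wiener's lemma each is invertible under convolution. Inversion is continuous. Hence $\|\bar k^{-1}\|_1\le L$, where $L$ depends only on $B$, $\theta$ and $\omega_0$.

*Step 3: inverting the random kernel.* Let $M_*=\|k-\bar k\|_1$. Choose an integer $r\ge16BL$, and put $R=\sum_{|j|>r}k_j$. Then $ER\le B/r$, so

$$M_*\le\sum_{|j|\le r}|k_j-\bar k_j|+|R-ER|+\frac1{8L}.$$

Each $k_j$, and also $R$, is a difference of two functions $V$ for which $V$ and $\bar\Gamma-V$ are increasing. By (4), (22) and Markov's inequality,

$$P\big(M_*>1/(4L)\big)\le C_*/\sigma .\tag{24}$$

If $M_*\le1/(2L)$, then $k$ is invertible and $\|k^{-1}\|_1\le2L$. Let $\chi_*(t)=\chi(Lt/4)$, with $\chi$ as in Section 2.3. This equals 1 on $[0,1/(4L)]$ and vanishes beyond $1/(2L)$.

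Given $h$ on $\mathbb Z$ with $\|h\|\le1$, let $g_\eta$ be the bounded solution of

$$\sum_jk_jg_\eta(\cdot+j)=\chi_*(M_*)h,$$

taking $g_\eta=0$ when $\chi_*(M_*)=0$. The map $k\mapsto\chi_*(M_*)k^{-1}$ is bounded and Lipschitz. Hence $\|g_\eta\|\le2L$ and $\|\nabla g\|\le C_*\nabla\bar\Gamma$. By (1) and (21), the last term in (23) is at most $C_*\operatorname{Cov}(\bar\Gamma,X)\le C_*$ in absolute value. Therefore

$$\sigma\,\big|E[\chi_*(M_*)\Delta h(W)]\big|\le C_* .$$

Together with (24), this gives $|E\Delta h(W)|\le C_*/\sigma$. Taking the supremum over $h$ completes the proof. ∎

## References

Bachmann, S. and Peccati, G. (2016). Concentration bounds for geometric Poisson functionals: logarithmic Sobolev inequalities revisited. *Electron. J. Probab.* **21**.

Barbour, A. D., Čekanavičius, V. and Xia, A. (2007). On Stein's method and perturbations. *ALEA* **3**.

Barbour, A. D., Holst, L. and Janson, S. (1992). *Poisson Approximation*. Oxford University Press.

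Barbour, A. D., Karoński, M. and Ruciński, A. (1989). A central limit theorem for decomposable random variables with applications to random graphs. *J. Combin. Theory B* **47**.

Barbour, A. D. and Xia, A. (1999). Poisson perturbations. *ESAIM Probab. Statist.* **3**.

Chatterjee, S. (2008). A new method of normal approximation. *Ann. Probab.* **36**.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.

Chen, L. H. Y. and Röllin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.

Daly, F. (2025). Biasing with an independent increment: Gaussian approximations and proximity of Poisson mixtures. arXiv:2503.05586.

Daly, F., Lefèvre, C. and Utev, S. (2009). Stein's method and stochastic orderings. arXiv:0912.1448, version of December 2009.

Eichelsbacher, P. and Rednoß, B. (2023). Kolmogorov bounds for decomposable random variables and subgraph counting by the Stein–Tikhomirov method. *Bernoulli* **29**.

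Eichelsbacher, P. and Thäle, C. (2014). New Berry–Esseen bounds for non-linear functionals of Poisson random measures. *Electron. J. Probab.* **19**.

Fortuin, C. M., Kasteleyn, P. W. and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. *Comm. Math. Phys.* **22**.

Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. *Ann. Appl. Probab.* **7**.

Janisch, M. (2026). A truncated-moment Berry–Esseen bound for dependency graphs. arXiv:2611.36519.

Janson, S. (1990). Poisson approximation for large deviations. *Random Structures Algorithms* **1**.

Lachièze-Rey, R. and Peccati, G. (2013). Fine Gaussian fluctuations on the Poisson space, I. *Electron. J. Probab.* **18**.

Last, G. (2016). Stochastic analysis for Poisson processes. In *Stochastic Analysis for Poisson Point Processes*, Springer. Numbering as in arXiv:1405.4416.

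Last, G., Peccati, G. and Schulte, M. (2016). Normal approximation on Poisson spaces: Mehler's formula, second order Poincaré inequalities and stabilization. *Probab. Theory Relat. Fields* **165**.

Meester, L. E. and Shanthikumar, J. G. (1993). Regularity of stochastic processes: a theory based on directional convexity. *Probab. Engrg. Inform. Sci.* **7**.

Newman, C. M. (1980). Normal fluctuations and the FKG inequalities. *Comm. Math. Phys.* **74**.

Nourdin, I. and Peccati, G. (2015). The optimal fourth moment theorem. *Proc. Amer. Math. Soc.* **143**.

Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* **33**.

Privault, N. and Serafin, G. (2020). Normal approximation for sums of discrete $U$-statistics: application to Kolmogorov bounds in random subgraph counting. *Bernoulli* **26**.

Reinert, G. and Ross, N. (2019). Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. *Ann. Appl. Probab.* **29**.

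Röllin, A. and Ross, N. (2015). Local limit theorems via Landau–Kolmogorov inequalities. *Bernoulli* **21**.

Valettas, P. (2019). On the tightness of Gaussian concentration for convex functions. *J. Anal. Math.* **139**.
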